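\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thrm}{Theorem}[section]
\newtheorem{Cor}[Thrm]{Corollary}
\newtheorem{Fact}[Thrm]{Fact}
\newtheorem{Lem}[Thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thrm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thrm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ab}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Aut}{Aut}

\title[Holomorphic forms and finite covers]{Holomorphic forms on quasi-polarized varieties, and the optimal power saving in finite covers}
\author{Claude}
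\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the number of holomorphic $(n-1)$-forms on a branched cover of $\PP^n$ by the degree of the cover divided by its Seshadri constant at a very general point, times a constant depending on $n$ and the degree of the branch locus. It follows that a Galois cover of degree $N$ of a fixed $n$-fold, with fixed branch locus, has $O(N^{p/(p+1)})$ independent holomorphic $p$-forms for every $p<n$, unless a nontrivial subcover is pulled back from smaller dimension. For $p=n-1$ this is the Sarnak--Xue exponent, obtained without any arithmetic or curvature hypothesis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is motivated by the question of how much of the Sarnak--Xue conjecture \cite{SX} survives without arithmetic. On an \'etale cover of degree $N$ of a projective manifold of dimension $n$, all Hodge numbers are $O(N)$. For principal congruence covers of a compact arithmetic ball quotient, the conjecture predicts the bound $O(N^{p/n+\epsilon})$ in each degree $p<n$. Marshall and Shin \cite{MS} proved a stronger bound for suitable levels, assuming the endoscopic classification of automorphic representations.

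Less is known for other varieties and other covers. The vanishing of $L^2$ holomorphic $p$-forms on the universal cover for $p<n$ is a qualitative version of a power saving. It was proved by Gromov \cite{Gro} for K\"ahler hyperbolic manifolds, and by Deng and Wang \cite{DW} in the presence of a generically large linear representation. The rates found by Clair and Whyte \cite{CW} and by Di Cerbo and Stern \cite{DS} are expressed through the injectivity radius, and their power savings need spectral or curvature assumptions. Covers induced from the Albanese variety can be treated by generic vanishing \cite{DL}.

We determine the power saving that holds for holomorphic forms below the top degree on arbitrary varieties, for covers which may be branched. It is governed by the Seshadri constant at a very general point, through the following inequality, which is our main result.

\begin{Thrm}[Theorem \ref{Thrm:main}]
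Let $Y$ be a smooth projective variety of dimension $n\ge2$. Let $f:Y\to\PP^n$ be a morphism which is finite \'etale of degree $N$ over the complement of a hypersurface of degree $e$ in $\C^n$. If $s$ is the Seshadri constant of $f^*\Oc(1)$ at a very general point, then
$$h^{n-1,0}(Y)\le C_n\,e^{n-1}\,\frac{N}{s},$$
where $C_n$ depends only on $n$.
\end{Thrm}

One always has $s\le N^{1/n}$, and a much smaller value of $s$ forces a fibration. This leads to the statement about growth. As in the theory of essential dimension, we call a cover \emph{compressible} if it is birationally the pullback of a cover of a variety of smaller dimension.

\begin{Thrm}[Theorem \ref{Thrm:covers} and Corollary \ref{Cor:saving}]\label{Thrm:intro}
Let $U$ be a smooth dense open subset of a polarized normal projective variety of dimension $n$. There is a constant $C$ with the following property. Let $Y$ be a smooth projective model of a connected \'etale cover of $U$ of degree $N$, and let $1\le p<n$.
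\begin{enumerate}[label=(\roman*)]
\item If the cover is Galois and no nontrivial Galois subcover is compressible, then $h^{p,0}(Y)\le CN^{p/(p+1)}$.
\item If $0<\delta\le1$ and every subvariety $F$ through a very general point of $Y$ has $\deg F\ge\delta N^{\dim F/n}$, then $h^{p,0}(Y)\le C\delta^{-1}N^{1-1/n}$.
\end{enumerate}
\end{Thrm}

If $U=X$ is itself projective, either hypothesis (with $\delta$ fixed) gives
$$p_g(Y)=\chi(X,K_X)\,N+O(N^{1-1/n}).$$
Products of curves satisfy the hypothesis of (ii) and show that the exponent $1-1/n$ is optimal. Some hypothesis is needed, since covers pulled back from dimension $p$ can have $h^{p,0}$ of order $N$. Part (i) applies to the moduli spaces of curves with prime level structure (Corollary \ref{Cor:Mg}).

\begin{Rem}
We reach the Sarnak--Xue exponent for $h^{n-1,0}$ and for the sum $\sum_{p<n}h^{p,0}$. For an individual $p<n-1$ we do not prove the exponent $p/n$. Our method would require intersecting $n-p$ divisors instead of one, and we do not know Lemma \ref{Lem:primitive}(i) for such an intersection.
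\end{Rem}

\subsubsection*{Outline of the paper}
Section \ref{Sec:main} proves the main inequality. We construct a divisor on $Y\times Y$ with a prescribed leading term along the diagonal, and apply the Hodge--Riemann relations on a hyperplane section of it. In Section \ref{Sec:covers} we attach a canonical fibration to the Seshadri constant and deduce the results on covers.

\subsubsection*{Conventions}
We work over $\C$, and varieties are irreducible. We write $A\lesssim B$ if $A\le C_nB$ for a constant $C_n$ depending only on $n$. In Section \ref{Sec:main}, the letters $c$ and $C$ denote positive constants which may depend on all the data chosen so far. We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. The Seshadri constant of a nef line bundle $L$ at $x$ is the infimum of $(L\cdot\Gamma)/\mult_x\Gamma$ over curves $\Gamma\ni x$. It is constant on very general points.

\section{Holomorphic forms and the Seshadri constant of a quasi-polarization}\label{Sec:main}

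Throughout this section $n\ge2$ and $p=n-1$. Let $q$ be a nonzero polynomial on $\C^n\subset\PP^n$ of degree at most $e$, where $e\ge1$. Let $f:Y\to\PP^n$ be a morphism from a smooth projective variety which is finite \'etale of degree $N$ over $\{q\ne0\}\subset\C^n$. The preimage $V$ of this open set is affine. The line bundle $L=f^*\Oc(1)$ is big and globally generated. We denote by $s$ its Seshadri constant at a very general point, so that $s\ge1$, and by $\omega_L$ the pullback of the Fubini--Study form. The goal of the section is the following.

\begin{Thrm}\label{Thrm:main}
We have $h^{n-1,0}(Y)\lesssim e^{n-1}N/s$.
\end{Thrm}

Here is the plan. We find a divisor on $Y\times Y$ with multiplicity $m$ along the diagonal and bidegree roughly $(em,\,m/s)$. Let $\alpha_1,\dots,\alpha_h$ be an orthonormal basis of holomorphic $p$-forms. On a hyperplane section of the divisor, the class of $\sum\overline{\alpha_i}(x)\wedge\alpha_i(y)$ is primitive, and its squared norm is $\lesssim hm/s$. It pairs to $hm$ with a Thom form of the diagonal whose squared norm is $\lesssim me^pN$. The Cauchy--Schwarz inequality then bounds $h$.

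Several ingredients have precedents. Divisors of unbalanced bidegree on a product go back to Vojta \cite{Voj}, and differentiation in one factor is the method of Ein, K\"uchle and Lazarsfeld \cite{EKL}. Comparing a K\"unneth component of the diagonal with its square is the classical argument of Castelnuovo and Weil for curves. In higher dimension, Xu \cite{Xu} combines such a comparison with an estimate of Hodge norms in his work on Calabi--Yau varieties.

\subsection{Functions of polynomial growth}

For $y\in V$ put $\ab y=(1+|f(y)|^2)^{1/2}$. By Riemann's extension theorem, $R_k=H^0(Y,kL)$ is the space of holomorphic functions $u$ on $V$ with $|u|\le C\ab y^k$. Likewise, $R_a\otimes R_k$ consists of the holomorphic functions $\sigma(x,y)$ on $V\times V$ with $|\sigma|\le C\ab x^a\ab y^k$. We use the coordinates of $\C^n$ as local coordinates on $V$.

Put $\rho_0(y)=c_0|q(y)|\ab y^{-e}$. If $c_0>0$ is small, then $\rho_0\le1$, and both $|q|$ and $\ab{\cdot}$ vary by a factor of at most $2$ on the polydisc of radius $\rho_0(y)$ about $f(y)$. This polydisc lifts to a neighborhood of $y$ in $V$, whose points we call \emph{near} $y$. Cauchy's inequalities give $q^{|J|}\partial^JR_k\subset R_{k+e|J|}$.

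Write $t=f(x)-f(y)\in\C^n$. For $x$ near $y$, an element $\sigma\in R_a\otimes R_k$ has an expansion
\begin{equation}\label{Eq:Taylor}
\sigma(x,y)=\sum_Ic_I(y)\,t^I,\qquad |c_I(y)|\le C\ab y^{a+k}\rho_0(y)^{-|I|},
\end{equation}
with $C$ independent of $I$. In particular $q^{|I|}c_I\in R_{a+k+e|I|}$. We denote the diagonal of $V\times V$ by $\Delta$.

The next statement is Demailly's description of the Seshadri constant, applied on the Stein factorization of $f$, where $L$ is ample.

\begin{Fact}[{\cite[Theorem 5.1.17]{Laz}}]\label{Fact:jets}
For all large $k$, the space $R_k$ generates jets of order $\lfloor sk/2\rfloor$ at every point of a dense open subset of $V$.
\end{Fact}

\begin{Lem}[\emph{cf.} \cite{EKL}]\label{Lem:diff}
Let $Z\subset V\times V$ be a subvariety dominating the second factor. If a regular function $\sigma$ satisfies $\partial_x^J\sigma|_Z=0$ for all $|J|\le j$, then it vanishes to order greater than $j$ along $Z$.
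\end{Lem}

\begin{proof}
The second projection of $Z$ is a submersion at a general point. There we have local coordinates $(y,u,v)$ on $V\times V$ with $Z=\{v=0\}$. Derivatives in $v$ are taken with $y$ fixed, so those of order at most $j$ vanish on $Z$.
\end{proof}

We also need a form of Siegel's lemma.

\begin{Lem}\label{Lem:Siegel}
Let $\Sigma$ be a finite set of multi-indices. Assume that $a\ge k+e|I|$ for all $I\in\Sigma$, and that $\dim R_{2a}\le2^{n+1}\dim R_a$. Let $K\subset R_a\otimes R_k$ be defined by the equations $c_I=0$ for $I\in\Sigma$. Then for general $x\in V$, the subspace $K(x)=\{\sigma(x,\cdot)\mid\sigma\in K\}$ has codimension at most $2^{n+1}|\Sigma|$ in $R_k$.
\end{Lem}

\begin{proof}
Since $q^{|I|}c_I\in R_{2a}$, we have $\dim K\ge(\dim R_k-2^{n+1}|\Sigma|)\dim R_a$. Let $r$ be the generic dimension of $K(x)$, and choose a linear map $R_k\to\C^r$ which is injective on $K(x)$ for general $x$. The induced map $K\to R_a^{\oplus r}$ is injective, so $\dim K\le r\dim R_a$.
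\end{proof}

The assumption on $\dim R_{2a}$ holds for all large $a$, because $\dim R_a\sim Na^n/n!$.

\subsection{Sections vanishing along the diagonal}

\begin{Def}
A closed subset of $V\times V$ is \emph{negligible} if each of its irreducible components has dimension at most $n$ or fails to dominate one of the two factors.
\end{Def}

\begin{Lem}\label{Lem:shell}
There are positive integers $m$, $a\lesssim em$, $k\lesssim m/s$ and $\lambda\lesssim1$, a number $\delta>0$, a nonzero $\gamma\in R_a$, and finitely many $\mu_i\in R_a\otimes R_k$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each $\mu_i$ vanishes to order at least $m$ along $\Delta$, and the common zero set of the $\mu_i$ is negligible.
\item The function $\rho(y)=\delta\big(|\gamma(y)|\ab y^{-a}\big)^{1/m}$ satisfies $4\rho\le\rho_0$, and
$$\max_i|\mu_i(x,y)|\ge c\,\rho(y)^{(\lambda+1)m}$$
whenever $x$ is near $y$ and $0<\rho(y)\le|t|\le2\rho(y)$.
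\end{enumerate}
\end{Lem}

\begin{proof}
\textit{Step 1: construction.} Choose an integer $\lambda$, depending only on $n$, such that $2^{n+2}n(\lambda+2)^{n-1}<\lambda^n/n!$. Take $m$ large and put
$$k=\lceil 2(\lambda^n+1)m/s\rceil,\qquad a_0=k+e(\lambda+1)m,\qquad a=2a_0.$$
By Fact \ref{Fact:jets}, $R_k$ generates jets of order $(\lambda^n+1)m$ on a dense open set $V_0$. Apply Lemma \ref{Lem:Siegel} to $R_{a_0}\otimes R_k$ and
$$\Sigma=\{I\mid |I|\le(\lambda+1)m,\ \min_iI_i<2m\}.$$
As $|\Sigma|\le2n(\lambda+2)^{n-1}m^n$, the resulting space $K$ satisfies
\begin{equation}\label{Eq:codim}
\codim K(x)<(\lambda m)^n/n!\quad\text{for general }x.
\end{equation}
Let $\nu$ be the least order along $\Delta$ of an element of $K$. Then $\nu\le\lambda m$, since otherwise $K(x)$ would have codimension at least $\binom{\lambda m+n}{n}$. The definition of $\Sigma$ now gives $\nu\ge2nm$. Let the $\mu_i$ be the functions $q(x)^{|J|}\partial_x^J\sigma$, where $|J|\le\nu-m$ and $\sigma$ runs over a basis of $K$. They lie in $R_a\otimes R_k$ and vanish to order at least $m$ along $\Delta$.

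\textit{Step 2: the zero set.} Suppose that the $\mu_i$ vanish on a subvariety of dimension greater than $n$ which dominates both factors. By Lemma \ref{Lem:diff}, all elements of $K$ vanish along it to order greater than $\nu-m\ge m$. So for general $x$, all elements of $K(x)$ vanish to order greater than $m$ along a curve which meets $V_0$. At a smooth point of this curve in $V_0$, consider the Taylor coefficients of normal degree at most $m$ and tangential degree less than $\lambda^nm$. They are linearly independent on $R_k$ and vanish on $K(x)$. Their number is $\binom{m+n-1}{n-1}\lambda^nm$, which contradicts \eqref{Eq:codim}. This proves (i).

\textit{Step 3: the lower bound.} Take $\sigma\in K$ and $I_0$ with $|I_0|=\nu$ and $c_{I_0}\ne0$. Put $\gamma=q^{\nu+m}c_{I_0}\in R_a$. The function
$$\theta=|c_{I_0}|\,\rho_0^\nu\,\ab y^{-a_0-k}$$
is bounded by \eqref{Eq:Taylor}, and $r=\rho/\rho_0$ satisfies $r^m\le C\delta^m\theta$. By choosing $\delta$ small we make $r$ uniformly small and ensure that $r^m\le\theta$.

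Fix $y$ with $\rho(y)>0$ and substitute $t=\rho(y)w$ in $\ab y^{-a_0-k}\sigma$. Let $\Pi(w)$ be the Taylor polynomial of degree $\nu+m$ of the resulting function. Its coefficient of $w^{I_0}$ has absolute value $\theta r^\nu\ge r^{\nu+m}$. By \eqref{Eq:Taylor}, the remainder and its derivatives of order at most $\nu$ are $O(r^{\nu+m+1})$ on $|w|\le2$, uniformly in $y$.

By the choice of $\Sigma$, the polynomial $\Pi$ is divisible by $(w_1\cdots w_n)^{2m}$. Any nonzero polynomial of degree at most $\nu+m$ with this property has multiplicity at most $\nu-m$ at every $w\ne0$: divide it by $w_i^{2m}$, where $w_i\ne0$. These polynomials form a finite-dimensional space, so compactness gives
$$\max_{|J|\le\nu-m}|\partial^J\Pi(w)|\ge c\,r^{\nu+m}\qquad\text{for }1\le|w|\le2.$$
For small $\delta$ this dominates the remainder. Hence $\max_{|J|\le\nu-m}\rho^{|J|}|\partial_x^J\sigma|\ge c\,r^{\nu+m}$ on the same region. Since $|q(x)|\ge c\rho$ and $\rho\le r\le1$, we obtain (ii).
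\end{proof}

\subsection{Prescribing the leading term}

We use H\"ormander's estimate in the following form.

\begin{Fact}[{\cite[Chapter VIII, \S6]{Dem}}]\label{Fact:Hormander}
Let $\Omega$ be a Stein manifold with a local biholomorphism $z$ to a complex affine space, and give $\Omega$ the induced flat metric. Let $\psi$ be plurisubharmonic, and let $v$ be a $\bar\partial$-closed $(0,1)$-form with $\int|v|^2e^{-\psi}<\infty$. Then $v=\bar\partial u$ for some $u$ with $\int|u|^2e^{-\psi}(1+|z|^2)^{-2}<\infty$.
\end{Fact}

\begin{Lem}\label{Lem:Pade}
There are positive integers $m$, $b\lesssim e$ and $k\lesssim m/s$ with $k\le bm$, a nonzero $\gamma\in R_{bm}$, and a subspace $\Lc\subset R_{bm}\otimes R_k$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\Lc$ defines a quasi-finite morphism on the complement of a negligible set $Z\subset V\times V$;
\item a general element of $\Lc$ is a nonzero multiple of a function with expansion
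$$\sigma=\gamma(y)\,t_n^m+\sum_{|I|>2m}c_I(y)\,t^I.$$
\end{enumerate}
\end{Lem}

\begin{proof}
Within this proof, $m,a,k,\lambda,\gamma,\rho,\mu_i$ denote the data of Lemma \ref{Lem:shell}. Take $j$ large, and put $A=(\lambda+2)j$ and $m'=\lfloor jm/3\rfloor$. Let $\chi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On $\Omega=V\times\{\gamma\ne0\}$ define
$$\Phi=\chi\big(|t|/\rho(y)\big)\,\gamma(y)^A\,t_n^{m'}$$
for $x$ near $y$, and $\Phi=0$ otherwise. Define a plurisubharmonic function $\psi$ by
$$e^{\psi}=\Big(\sum|\mu_i|^2\Big)^j\,|q(x)q(y)|^{2n}\,\ab x^{2(aA+n+1)}.$$
Cauchy's inequality for $\gamma$ gives $|d\log\rho|\le C\rho^{-m-1}$, so $|\bar\partial\Phi|\le C\rho^{mA-m-1}\ab y^{aA}$. The support of $\bar\partial\Phi$ lies in the region of Lemma \ref{Lem:shell}(ii). There $|t|\le 1$ and
$$|\bar\partial\Phi|^2e^{-\psi}\le C\rho^{2(jm-m-1-2n)}\ab y^{-2n-2},$$
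which is integrable for large $j$. Let $u$ be the solution of $\bar\partial u=\bar\partial\Phi$ given by Fact \ref{Fact:Hormander}, and put $\sigma_0=\Phi-u$.

Since $\sum|\mu_i|^2\le C\ab x^{2a}\ab y^{2k}$, the holomorphic function $\sigma_0$ satisfies
$$\int_\Omega|\sigma_0|^2\,|q(x)q(y)|^{-2n}\ab x^{-2a_1}\ab y^{-2k_1}<\infty,$$
where $a_1=aj+aA+n+3$ and $k_1=kj+2$. It is thus locally square integrable on $V\times V$, and extends holomorphically there. The mean value inequality on polydiscs of radii $\rho_0(x)$ and $\rho_0(y)$ shows that $\sigma_0\in R_{a'}\otimes R_{k'}$ with $a'=a_1+ne$ and $k'=k_1+ne$. For large $j$ we have $a'\lesssim em'$ and $k'\lesssim m'/s$.

Near a general point of $\Delta$, the function $u$ is holomorphic and $|u|^2|t|^{-2jm}$ is integrable. So $u$ vanishes along $\Delta$ to order greater than $jm-n\ge2m'$. Hence $\sigma_0$ equals $\gamma^At_n^{m'}$ up to terms of degree greater than $2m'$.

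Consider all products of $j$ of the $\mu_i$, together with their multiples by one of the $2n$ coordinate functions. They lie in $R_{a'}\otimes R_{k'}$ and vanish along $\Delta$ to order greater than $2m'$. Let $\Lc$ be spanned by these and $\sigma_0$. Outside the common zero set $Z$ of the $\mu_i$, the morphism defined by $\Lc$ determines $(f(x),f(y))$, so it is quasi-finite. The lemma follows, with $m',k',\gamma^A$ in place of $m,k,\gamma$ and with $b=\lceil\max(a',k')/m'\rceil$.
\end{proof}

\subsection{A primitive class}

For the rest of the section we fix the data of Lemma \ref{Lem:Pade}. We also fix a generically finite morphism $Y'\to Y$ from a smooth projective variety, of some degree $N'$, such that $\gamma=\gamma_0^m$ for a section $\gamma_0\in H^0(Y',bL)$. Pullbacks of $L$ and $\omega_L$ to $Y'$ keep their names.

Next we choose a general hyperplane in $\PP^n$. Its preimages $B\subset Y$ and $B'\subset Y'$ are smooth and connected of dimension $p$. Put
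$$W^0=\big((B\cap V)\times V\big)\setminus Z.$$
Let $W$ be a smooth projective compactification of $W^0$ with simple normal crossing boundary, to which the morphism given by $\Lc$ and the inclusion into $B\times Y$ both extend. Finally, take a general $\sigma\in\Lc$, scaled as in Lemma \ref{Lem:Pade}(ii). The corresponding member $S_1$ of the free linear system on $W$ is smooth of dimension $2p$ and transverse to the boundary. Put $S^0=S_1\cap W^0$.

Let $h=h^{p,0}(Y)$, and let $\alpha_1,\dots,\alpha_h$ be a basis of $H^0(Y,\Omega^p)$ which is orthonormal for the positive definite form
$$\int_Bi^{p^2}\alpha\wedge\overline{\alpha'}=\int_Yi^{p^2}\alpha\wedge\overline{\alpha'}\wedge\omega_L.$$
Denoting the projections of $B\times Y$ by $x$ and $y$, we put
$$P=\sum_{i=1}^h x^*\overline{\alpha_i}\wedge y^*\alpha_i.$$
This is a closed $(p,p)$-form, and we use the same letter for its pullbacks. It has top antiholomorphic degree along $B$. So it vanishes on every subvariety which does not dominate $B$, and $P\wedge x^*\kappa=0$ for every $(1,1)$-form $\kappa$.

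\begin{Fact}\label{Fact:Lefschetz}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \cite[Part II, \S\S1.1--1.2]{GM} Let a smooth variety have a quasi-finite morphism to a projective space, and let $T$ be the preimage of a general hyperplane. Then restriction to $T$ is bijective on $H^i$ for $i<\dim T$.
\item \cite[\S3.2]{Del} Let $X^0$ be the complement of a simple normal crossing divisor in a smooth projective variety $X$. The image of $H^i(X)\to H^i(X^0)$ is the lowest step $W_iH^i(X^0)$ of the weight filtration. The kernel is spanned by Gysin images from the components of the divisor.
\end{enumerate}
\end{Fact}

\begin{Lem}\label{Lem:primitive}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every closed $(1,1)$-form $\kappa$ on $Y$, the class of $P\wedge y^*\kappa$ in $H^{2p+2}(S_1,\C)$ is zero.
\item We have $\big|\int_{S_1}P\wedge\overline P\big|\le kh$.
\end{enumerate}
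\end{Lem}

\begin{proof}
(i) Put $Q=P\wedge y^*\kappa$. This form vanishes on subvarieties of $B\times Y$ which do not dominate $B$, and on those of dimension at most $p$. It also vanishes on subvarieties which do not dominate $Y$, because $\alpha_i\wedge\kappa$ has holomorphic degree $n$. Since $Z$ is negligible and $B$ is general, each boundary component of $W$ maps to a subvariety of one of these three kinds. So $Q$ vanishes as a form on all boundary components of $W$, and hence of $S_1$.

The class of $S_1$ in $W$ is $bm\,x^*L+k\,y^*L$ minus a divisor supported on the boundary. By type, $Q\wedge x^*\omega_L=Q\wedge y^*\omega_L=0$. Therefore $[Q]\cdot[S_1]=0$ in the cohomology of $W$.

Thus $Q|_{S_1}$ pairs to zero both with classes restricted from $H^{2p-2}(W)$ and with Gysin images from the boundary of $S_1$. By Fact \ref{Fact:Lefschetz}(i), $H^{2p-2}(W^0)\to H^{2p-2}(S^0)$ is an isomorphism of mixed Hodge structures. By Fact \ref{Fact:Lefschetz}(ii), the two kinds of classes therefore span $H^{2p-2}(S_1)$. We conclude by Poincar\'e duality.

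(ii) Locally on $B$ write $\alpha_i|_B=a_i\zeta$, where $\zeta$ is a frame of $K_B$. Then $P=x^*\overline\zeta\wedge\alpha_x$, with $\alpha_x=\sum\overline{a_i(x)}\,y^*\alpha_i$. The fiber of $S_1$ over a general $x\in B$ pushes forward to a part of the divisor of $\sigma(x,\cdot)\in R_k$. So the integral of the nonnegative form $i^{p^2}\alpha_x\wedge\overline{\alpha_x}$ over this fiber is at most $k\sum|a_i(x)|^2$. Integrating over $B$ gives $kh$.
\end{proof}

We will use the Hodge--Riemann relations for a metric which degenerates. Let $\omega$ be a smooth semipositive $(1,1)$-form which is positive almost everywhere. We call a form \emph{$\omega$-bounded} if its pointwise norm is bounded on the set where $\omega>0$, and we write $\|\cdot\|_\omega$ for the $L^2$ norm on that set.

\begin{Lem}\label{Lem:HR}
Let $S$ be a compact K\"ahler manifold of pure dimension $2p$, and let $\omega$ be as above and closed. Let $P$ be a closed $(p,p)$-form and $\tau$ a closed $2p$-form, both smooth and $\omega$-bounded. If $[P]\cdot[\omega]=0$, then
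$$\Big|\int_SP\wedge\tau\Big|^2\le\Big|\int_SP\wedge\overline P\Big|\cdot\|\tau\|_\omega^2.$$
\end{Lem}

\begin{proof}
Let $\kappa$ be a K\"ahler form and put $\omega_\eta=\omega+\eta\kappa$ for $0<\eta\le 1$. Denote by $\|\cdot\|_\eta$ the norm of a cohomology class, that is, the $L^2$ norm of its $\omega_\eta$-harmonic representative. Write $[P]=P_0+P_1$, with $P_0$ primitive for $\omega_\eta$ and $P_1$ divisible by $[\omega_\eta]$. The Lefschetz decomposition gives, with $C$ depending only on $p$,
$$\|P_1\|_\eta\le C\,\big\|[P]\cdot[\omega_\eta]\big\|_\eta\le C\,\|P\wedge\eta\kappa\|_{\omega_\eta}.$$
The pointwise norms of $P$ and $\eta\kappa$ for $\omega_\eta$ are uniformly bounded, and the second tends to zero almost everywhere as $\eta\to0$. By dominated convergence, $\|P_1\|_\eta\to0$. The Hodge--Riemann relations give $\|P_0\|_\eta^2=|\int P_0\wedge\overline{P_0}|$, and $P_0$ is orthogonal to $P_1$ for the norm and for the intersection form. Hence $\|[P]\|_\eta^2\to|\int P\wedge\overline P|$. Finally, $|\int P\wedge\tau|\le\|[P]\|_\eta\,\|\tau\|_{\omega_\eta}$, and $\|\tau\|_{\omega_\eta}\to\|\tau\|_\omega$ by dominated convergence.
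\end{proof}

\subsection{A Thom form along the diagonal}

\begin{Lem}\label{Lem:Thom}
There is a projective manifold $S$, possibly disconnected, with a generically finite morphism $S\to S_1$ of degree $N'$, which carries for all small $\epsilon>0$ a closed $(1,1)$-form $\omega_\epsilon$ and a closed $2p$-form $\tau_\epsilon$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\omega_\epsilon$ is semipositive and almost everywhere positive, $\tau_\epsilon$ is $\omega_\epsilon$-bounded, and $[P]\cdot[\omega_\epsilon]=0$;
\item $\lim_{\epsilon\to0}\big|\int_SP\wedge\tau_\epsilon\big|=mN'h$;
\item $\limsup_{\epsilon\to0}\|\tau_\epsilon\|^2_{\omega_\epsilon}\lesssim me^pNN'$.
\end{enumerate}
\end{Lem}

\begin{proof}
The leading term of $\sigma$ degenerates where $\gamma=0$ and at the boundary of $V$. We first rescale $t$ to remove this degeneration, and then construct the forms in the new coordinates.

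\textit{Step 1: rescaling.} Put $D=q^2\gamma_0\in H^0(Y',(2e+b)L)$ and $\beta=4e+2b\lesssim e$. Let $\Nc$ be the total space of $(L^{-\beta})^{\oplus n}$ over $Y'$, and let $\overline\Nc$ be its projective completion. Over the preimage of $V$, a point of $\Nc$ is a pair $(y,w)$ with $w\in\C^n$, and its norm is $\|w\|=|w|\ab y^\beta$.

We have $|D(y)w|\le C\rho_0(y)\|w\|$. So on a small tube $\Nc_0=\{\|w\|<\epsilon_0\}$, over the preimage of $V$, we can define $x=x(y,w)$ as the point near $y$ with $t=D(y)w$. The composite $f\circ x$ extends holomorphically to $\Nc_0$. By normality it lifts to the Stein factorization of $f$, so $x$ is a meromorphic map from $\Nc_0$ to $Y$. In particular the $x^*\alpha_i$ are holomorphic on $\Nc_0$, and the formula defining $P$ gives a smooth form there. Its restriction to the zero section is $\sum\overline{\alpha_i}\wedge\alpha_i$.

Put $\tilde\sigma=\sigma(x,y)/(\gamma D^m)$. For $|I|>2m$, the estimate \eqref{Eq:Taylor} and the inequality $k\le bm$ give
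$$\big|c_I\,D^{|I|-m}\gamma^{-1}\big|\le C^{|I|}\ab y^{2bm+e|I|}\,|q\gamma_0|^{|I|-2m}\le C^{|I|}\ab y^{(2e+b)|I|}\le C^{|I|}\ab y^{\beta(|I|-m)}.$$
So for small $\epsilon_0$, the function $\tilde\sigma$ extends to a holomorphic section of $L^{-m\beta}$ on $\Nc_0$, and
\begin{equation}\label{Eq:monic}
\|\tilde\sigma-w_n^m\|\le C\|w\|^{2m+1}.
\end{equation}

\textit{Step 2: the manifold $S$.} Take the components of $S^0\times_YY'$ which dominate $S^0$. Let $S$ be a smooth projective model of them, chosen so that the map to $S_1$ and the map $w=t/D(y)$ to $\overline\Nc$ are morphisms. On the dense Zariski open subset of $w^{-1}(\Nc_0)$ where $y$ lies over $V$, the condition that $x$ be near $y$ is open and closed. It therefore selects a union $S_{\rm in}$ of connected components of $w^{-1}(\Nc_0)$, and $S_{\rm in}\to\Nc_0$ is proper.

Let $\Cc$ be the cycle in $\Nc_0$ cut out by $\tilde\sigma=0$ and by the condition that $f(x)$ lie on the chosen hyperplane. Let $\Cc_\epsilon$ be its image under $w\mapsto w/\epsilon$. As $\epsilon\to0$, the rescaled equations converge locally uniformly to $w_n^m$ and to the equation of the smooth hypersurface $\Nc|_{B'}$. So the intersection is proper near the zero section, and the Poincar\'e--Lelong formula gives the convergence of currents
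\begin{equation}\label{Eq:limit}
\Cc_\epsilon\longrightarrow m\,[\Hc],\qquad\text{where }\Hc=\{y\in B',\ w_n=0\}.
\end{equation}

We claim that $w_*[S_{\rm in}]=\Cc$ near the zero section. The first cycle is supported on the second. Take a component of $\Cc$ which meets the zero section. Its rescalings pass through a fixed point, so by \eqref{Eq:limit} any limit of them is a positive multiple of $[\Hc]$. Hence the component contains all of $B'$. Near a general point of $B'$, the map $(y,w)\mapsto(x,y)$ to $V\times V$ is a local isomorphism, and the negligible set $Z$ is contained in $\Delta$. So a general point of the component lies over $S^0$, where $\sigma$ is a reduced equation. The component therefore has multiplicity one in both cycles, and the claim follows.

\textit{Step 3: the forms.} On $\Nc$ put $w'=(w_1,\dots,w_p)$ and $u=\log\|w'\|^2$. Then $dd^cu-\beta\omega_L$ is the pullback of the Fubini--Study form of $\PP^{p-1}$ under $[w']$. Let $\chi$ be a smooth function which is constant for $u\le-1$ and equals $u$ for $u\ge0$. Define
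$$\Xi=dd^c\chi(u)-\beta\omega_L,\qquad\tau=\Xi^p,\qquad\omega=dd^c\log(1+\|w\|^2)+\beta\omega_L.$$
The form $\tau$ is smooth and closed, and vanishes for $\|w'\|\ge1$. Its integral over each fiber of $\Hc\to B'$ is $1$. The form $\omega$ extends to a smooth semipositive form on $\overline\Nc$ of class $c_1(\Oc(1))+\beta L$.

Both forms are pulled back from the total space of $\Oc(-\beta)^{\oplus n}$ over $\PP^n$, where $\omega$ is K\"ahler. Let $\phi$ be the pullback to $\Nc$ of the continuous function $|\tau|^2_\omega$ on that space. At points with $w_n=0$ we have $\omega\ge dd^c\log(1+\exp u)+\beta\omega_L$. Since $dd^cu\ge0$, comparing the first two derivatives of $\chi(u)$ and $\log(1+\exp u)$ shows that $\pm\Xi\lesssim\omega$ at such points when $u\le0$. Thus $\phi\lesssim1$ on $\Hc$, and
\begin{equation}\label{Eq:energy}
\int_\Hc\phi\,\omega^{2p}\lesssim\int_\Hc\omega^{2p}\lesssim\beta^p\,(L^p\cdot B')=\beta^pNN'.
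\end{equation}
Here $\int_\Hc\omega^{2p}$ is computed as an intersection number on the projective completion of $(L^{-\beta})^{\oplus p}$ over $B'$.

Let $\omega_\epsilon$ be the pullback of $\omega$ to $S$ under $w/\epsilon$. Let $\tau_\epsilon$ be the pullback of $\tau$ to $S_{\rm in}$ under the same map. By \eqref{Eq:monic}, we have $\|w\|\le2\|w'\|$ on $\Cc$ if $\epsilon_0$ is small. So $\tau_\epsilon$ is supported in the compact set where $\|w\|\le2\epsilon$, and it extends by zero to a closed, $\omega_\epsilon$-bounded form on $S$.

Restriction to a subspace does not increase the norm of a form. So $\|\tau_\epsilon\|^2_{\omega_\epsilon}\le\int_{\Cc_\epsilon}\phi\,\omega^{2p}$, and (iii) follows from \eqref{Eq:limit} and \eqref{Eq:energy}. The pullback of $P$ under $w\mapsto\epsilon w$ converges locally uniformly to the pullback of $\sum\overline{\alpha_i}\wedge\alpha_i$ from $Y'$. Hence
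$$\int_SP\wedge\tau_\epsilon\longrightarrow m\int_\Hc\sum\overline{\alpha_i}\wedge\alpha_i\wedge\tau=m\int_{B'}\sum\overline{\alpha_i}\wedge\alpha_i,$$
which has absolute value $mN'h$. This is (ii).

\textit{Step 4: primitivity.} The tautological line bundle on $\overline\Nc$ is spanned by $(1,w)$ over $\Nc$. So the vector $(D,t_1,\dots,t_n)$ defines a holomorphic section of $w^*\Oc(-1)\otimes x^*L\otimes y^*L^{\beta+1}$ on $S$. If $E$ is its divisor, then
$$[\omega_\epsilon]=x^*L+(2\beta+1)\,y^*L-[E].$$
At a point of $E$, either $f(x)$ lies on the hyperplane at infinity, or $f(x)=f(y)$ and $D(y)=0$. As $B$ is general, no component of $E$ dominates $B$, and so $[P]\cdot[E]=0$. We also have $[P]\cdot x^*L=0$ by type, and $[P]\cdot y^*L=0$ by Lemma \ref{Lem:primitive}(i). This completes the proof of (i).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{Thrm:main}]
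Let $\kappa$ be a K\"ahler form on $Y$, and let $\eta>0$. On $S$, both $P$ and $\tau_\epsilon$ are bounded with respect to $\omega_\epsilon+\eta(x^*\kappa+y^*\kappa)$. The class of this form annihilates $[P]$, by Lemmas \ref{Lem:primitive}(i) and \ref{Lem:Thom}(i). Apply Lemma \ref{Lem:HR} to it and let $\eta\to0$. With Lemma \ref{Lem:primitive}(ii), this gives
$$\Big|\int_SP\wedge\tau_\epsilon\Big|^2\le khN'\cdot\|\tau_\epsilon\|^2_{\omega_\epsilon}.$$
Now let $\epsilon\to0$. By Lemma \ref{Lem:Thom}, we get $(mN'h)^2\lesssim khN'\cdot me^pNN'$. Therefore $h\lesssim e^pNk/m\lesssim e^pN/s$.
\end{proof}

\section{Growth of Hodge numbers in finite covers}\label{Sec:covers}

\subsection{Constructing the fibration}

The principle that a small Seshadri constant at a very general point produces a fibration is due to Nakamaye \cite{Nak} and to Hwang and Keum \cite{HK}; see also \cite{AI}. We need a version which is canonical and bounds the degree of the fibers. We prove it by the gap argument of \cite{EKL}, keeping the notation $f,V,L,R_k,s$ of Section \ref{Sec:main}.

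\begin{Lem}\label{Lem:fibration}
There is a dominant rational map $Y\dashrightarrow T$ whose general fiber $F$ is irreducible of dimension $d\ge1$ and satisfies $(L^d\cdot F)^{1/d}\le4^ns$. The subfield $\C(T)\subset\C(Y)$ is stable under all automorphisms of the Stein factorization of $f$ which preserve $L$, including those which are semilinear over an automorphism of $\C$.
\end{Lem}

\begin{proof}
For $x\in V$ and an integer $r\ge1$, let $Z_r(x)\subset V$ be the common zero set of all $u\in R_k$, $k\ge1$, with $\ord_xu\ge rk$. For very general $x$, each such $u$ equals $\sigma(x,\cdot)$ for some $\sigma\in\Oc(V)\otimes R_k$ of order at least $rk$ along $\Delta$, because the kernel of a map of vector bundles commutes with restriction to a general point. The common zero set $Z_r\subset V\times V$ of all these $\sigma$ thus has very general fiber $Z_r(x)$.

Let $d(r)$ be the dimension of $Z_r(x)$ at a very general $x$. It is nondecreasing in $r$. For $r_0=\lfloor s\rfloor+1$ we have $d(r_0)\ge1$, since a curve $\Gamma$ with $L\cdot\Gamma<r_0\mult_x\Gamma$ lies in the closure of $Z_{r_0}(x)$. Let $r$ be the first term of the sequence $r_0,2r_0,4r_0,\dots$ with $d(r)=d(2r)$, and call this common value $d$. Then $r\le2^{n-1}r_0\le2^ns$. Choose a component $Z\supset\Delta$ of $Z_r$ of dimension $n+d$. It is also a component of $Z_{2r}$.

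If $\sigma\in\Oc(V)\otimes R_k$ has order at least $2rk$ along $\Delta$, then its derivatives in $x$ of order at most $rk$ vanish on $Z_r$. By Lemma \ref{Lem:diff}, for very general $x$ we obtain:
\begin{equation}\label{Eq:gap}
\text{every $u\in R_k$ with $\ord_xu\ge2rk$ has order at least $rk$ along $Z(x)$.}
\end{equation}
Let $(x,y)$ be a very general point of $Z$. Both $x$ and $y$ are then very general in $V$. By \eqref{Eq:gap}, $Z_r(y)\subset Z_{2r}(x)$. Near $y$, the set $Z_{2r}(x)$ equals $Z(x)$, which is smooth of dimension $d$ there. So $Z_r(y)$ and $Z(x)$ have the same germ at $y$.

It follows that exactly one component of $Z_r(y)$ passes through $y$. Let $F_y$ be its closure. It also follows that $F_{y'}=F_y$ for very general $y'\in F_y$. So $y\mapsto[F_y]$ defines a rational map to the Chow variety whose general fibers are the $F_y$. Let $T$ be the closure of its image. The definition of $F_y$ involves no choices, which gives the assertion on automorphisms.

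It remains to bound the degree of $F=F_x$. The subspace $\{u\in R_k\mid\ord_xu\ge2rk\}$ has codimension at most $\binom{2rk+n-1}{n}$. If $d=n$, this subspace is zero, so $L^n\le(2r)^n$. Suppose that $d<n$, and let $k$ be sufficiently divisible. Then $F$ is a component of the base locus of the subspace. Let $kM_k$ be its free part on a modification of $Y$. By Fujita's approximation theorem \cite[Theorem 11.4.11]{Laz},
$$\limsup_k M_k^n\ge L^n-(2r)^n;$$
this is trivial if the right side is not positive.

Intersect $n-d$ general members of the subspace with the preimages of $d$ general hyperplanes. Outside the base locus there are $k^{n-d}M_k^{n-d}\cdot L^d$ points. There are also $L^d\cdot F$ isolated points on $F$, each of multiplicity at least $(rk)^{n-d}$ by \eqref{Eq:gap}. All other contributions to the intersection number are nonnegative, because $L$ is globally generated \cite[\S12.2]{Ful}. Since $M_k$ and $L$ are nef and $L-M_k$ is effective, we get
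$$M_k^n\le M_k^{n-d}\cdot L^d\le L^n-r^{n-d}\,(L^d\cdot F).$$
So in all cases $L^d\cdot F\le2^nr^d$, and the lemma follows from $r\le2^ns$.
\end{proof}

\subsection{The power saving}

Let $X$ be a normal projective variety of dimension $n$ with an ample line bundle $H$, and let $U\subset X$ be a smooth dense open subset. Degrees of subvarieties of covers are taken with respect to the pullback of $H$.

\begin{Thrm}\label{Thrm:covers}
There is a constant $C=C(X,H,U)$ with the following property. Let $U'\to U$ be a connected finite \'etale cover of degree $N$, let $Y$ be a smooth projective model of $U'$, and let $1\le p<n$. Then there is an $\Aut(U'/U)$-equivariant dominant rational map $Y\dashrightarrow T$ whose general fiber $F$ is irreducible of dimension $d$, with $1\le d\le p+1$, and satisfies
$$h^{p,0}(Y)\le C\,\frac{N}{(\deg F)^{1/d}}.$$
\end{Thrm}

\begin{proof}
Fix a finite morphism $X\to\PP^n$ given by sections of a multiple of $H$. Fix also a nonconstant polynomial $q$ such that the preimage of $\{q\ne0\}\subset\C^n$ lies in $U$ and is \'etale over $\C^n$. Since $h^{p,0}$ is a birational invariant, we may choose $Y$ so that $f:Y\to\PP^n$ is as in Section \ref{Sec:main}. Its degree is a fixed multiple of $N$, and $e=\deg q$ is fixed.

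Consider a general linear projection $\PP^n\dashrightarrow\PP^{n-p-1}$. The closure of a general fiber is a general $(p+1)$-plane, whose preimage $Y_1\subset Y$ is smooth and connected. Restriction of holomorphic $p$-forms to $Y_1$ is injective. Indeed, a form $\alpha$ in the kernel has $\int_Y\alpha\wedge\overline\alpha\wedge\omega_L^{n-p}=0$, and is therefore zero.

Let $Y_{\bar\eta}$ be the geometric generic member of this family, and identify its ground field with $\C$. Theorem \ref{Thrm:main} and Lemma \ref{Lem:fibration}, in dimension $p+1$, give a rational fibration of $Y_{\bar\eta}$ whose general fiber $F$ satisfies
$$h^{p,0}(Y)\le h^{p,0}(Y_{\bar\eta})\le CN/(\deg F)^{1/\dim F}.$$
By Lemma \ref{Lem:fibration}, this fibration is invariant under $\Aut(U'/U)$ and under the absolute Galois group of $\C(\PP^{n-p-1})$. It therefore descends to the generic member of the family. This defines an equivariant rational fibration of $Y$, whose fibers have the same dimension and degree.
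\end{proof}

\begin{Cor}\label{Cor:saving}
Both assertions of Theorem \ref{Thrm:intro} hold, and the exponent in the second one is optimal for $p=n-1$.
\end{Cor}

\begin{proof}
For (i), let $G$ be the Galois group and $G_0$ the kernel of its action on $\C(T)$. The group $G/G_0$ acts generically freely on a model of $T$. So $U'/G_0\to U$ is birationally the pullback of $T\to T/G$. As $\dim T<n$, the hypothesis forces $G_0=G$. Then $G$ preserves $F$ and acts generically freely on it, so $\deg F\ge N$. Since $d\le p+1$, Theorem \ref{Thrm:covers} gives $h^{p,0}(Y)\le CN^{p/(p+1)}$.

For (ii), the hypothesis gives $(\deg F)^{1/d}\ge\delta N^{1/n}$, and we apply Theorem \ref{Thrm:covers} again.

For optimality, let $\Gamma$ be a curve of genus $2$. Let $X=\Gamma^n$, and let $H$ be the sum of the fibers of the $n$ projections. Take $Y=\Gamma_r^n$, where $\Gamma_r\to\Gamma$ is a cyclic \'etale cover of degree $r$, so that $N=r^n$. A subvariety of $Y$ of dimension $d$ dominates a product of $d$ of the factors, so its degree is at least $r^d=N^{d/n}$. On the other hand $\Gamma_r$ has genus $r+1$. Hence both $h^{n-1,0}(Y)=n(r+1)^{n-1}$ and $p_g(Y)-\chi(X,K_X)N=(r+1)^n-r^n$ are at least $N^{1-1/n}$.
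\end{proof}

\begin{Cor}\label{Cor:Mg}
Let $g\ge3$, and let $Y_\ell$ be a smooth projective model of the moduli space $M_g[\ell]$ of curves of genus $g$ with full symplectic level $\ell$ structure. There is a constant $C_g$ such that
$$h^{p,0}(Y_\ell)\le C_g\,|\mathrm{Sp}_{2g}(\mathbb F_\ell)|^{p/(p+1)}$$
for all odd primes $\ell$ and all $1\le p<3g-3$.
\end{Cor}

\begin{proof}
Over the locus $U\subset M_g$ of curves without automorphisms, the cover is connected, \'etale and Galois with group $\mathrm{Sp}_{2g}(\mathbb F_\ell)$. The proper normal subgroups of this group are $\{1\}$ and $\{\pm1\}$. Farb, Kisin and Wolfson proved that the essential $\ell$-dimension of $M_g[\ell]\to M_g$ is $3g-3$ \cite[Corollary 3]{FKW}. They also show that essential $\ell$-dimension does not change on dividing by a central cyclic subgroup of order prime to $\ell$ \cite[\S2.2]{FKW}. As it is a lower bound for essential dimension, neither of the two nontrivial Galois subcovers is compressible. So Theorem \ref{Thrm:intro}(i) applies.
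\end{proof}

\end{document}
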